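\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{addendum}[theorem]{Addendum}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\bK}{\bar K}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\genus}{genus}

\title{The Alexander polynomial of an $n$-gonal curve}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{$n$-gonal curve, Alexander polynomial, cyclic covering,
irrational pencil, torus type}
\subjclass[2020]{Primary: 14H30; Secondary: 14H45, 14H50}

\begin{document}

\begin{abstract}
We extend Degtyarev's bound on the Alexander polynomial of a trigonal curve
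to curves of any gonality~$n$ in Hirzebruch surfaces. Unless the curve is a
fiberwise pull-back of an isotrivial one, each root of its Alexander
polynomial has order at most $\max\{n(n-1),4n-2\}$, whatever the degree and
the singularities of the curve. The bound is sharp for every $n\ge3$. For
irreducible curves, we also list the large orders that occur and show that
they force the curve to be of torus type.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
The classical divisibility theorems, see~\cite{Libgober}, bound the Alexander
polynomial of an algebraic curve in terms of its degree or its singularities.
Degtyarev~\cite{D1} found a bound of a different kind: for an irreducible
non-isotrivial \emph{trigonal} curve, the only nontrivial values of the
Alexander polynomial are $\Phi_6$, $\Phi_6^2$, $\Phi_{10}$, and
$\Phi_{10}^2$, where $\Phi_M$ is the cyclotomic polynomial of order~$M$. He
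later treated reducible curves and finished the list of roots over finite
fields~\cite{D2}, and \"U\c{c}er~\cite{U1,U2} classified the monodromy
Alexander modules of non-isotrivial trigonal curves.

These results rest on the relation between the braid group on three strands
and the modular group. This tool is not available for curves of gonality
$n\ge4$, a case that is described in~\cite{U1} as very difficult. In this
paper we use holomorphic forms instead and obtain, in characteristic zero,
the sharp bound on the orders of the roots for all~$n$.

\subsection{The subject}\label{s.subject}
Let $\Sigma_d\to\PP^1$ be a Hirzebruch surface with exceptional section~$E$,
$E^2=-d\le0$. An \emph{$n$-gonal curve} is a reduced curve
$C\subset\Sigma_d$ that contains neither $E$ nor a fiber and has degree~$n$
over the base. It may intersect~$E$; thus, for $n=3$, these are the
\emph{generalized} trigonal curves of~\cite{D1}. We always assume that
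$n\ge3$. A fiber is \emph{nonsingular} if it meets $C\cup E$ at $n+1$ distinct
points. Fix such a fiber~$F_\infty$. In the plane
$\C^2=\Sigma_d\smallsetminus(E\cup F_\infty)$, ruled by the lines
$x=\mathrm{const}$, the curve has an equation $f(x,y)=0$. We regard $f$ as a
square free polynomial of degree~$n$ in~$y$ over the field $K:=\C(x)$, and
$\deg$ applied to such polynomials is the degree in~$y$.

Put $U=\C^2\smallsetminus C$. The map $f\colon U\to\C^*$ induces an
epimorphism $\pi_1(U)\to\Z$. The abelianized kernel~$A_C$ is a
$\Z[t,t^{-1}]$-module, the \emph{Alexander module}, and the order~$\Delta_C$
of $A_C\otimes\Q$ is the \emph{Alexander polynomial} of~$C$.

\begin{definition}\label{def.degenerate}
The curve $C$ is \emph{degenerate} if $f=c\,T(g)$ for some $c\in\bK$,
$g\in\bK[y]$, and a polynomial $T$ of degree at least two with coefficients
in~$\C$. It is \emph{isotrivial} if one can take $\deg g=1$.
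\end{definition}

Thus, $C$ is isotrivial if and only if the ratios $(y_i-y_j)/(y_k-y_l)$ of
differences of the roots $y_i\in\bK$ of~$f$ are constant. If $n$ is prime, in
particular if $n=3$, `degenerate' means just `isotrivial'. An irreducible
curve is degenerate if and only if $f=c\,(G^m-H)$ for some $G\in K[y]$,
$c,H\in K$, and $m\ge2$, see Lemma~\ref{lem.nondeg}. Such curves have to be
excluded: the Alexander polynomial of the curve $g(x,y)^m+h(x)^q=0$ has roots
of order~$mq$ for any $q\ge2$ prime to~$m$, see Lemma~\ref{lem.torus}, and its
gonality does not depend on~$q$.

\subsection{Principal results}

\begin{theorem}\label{th.main}
Let $C$ be a nondegenerate $n$-gonal curve, possibly reducible. Then each root
of $\Delta_C$ is a root of unity of order
\[
M\le\max\{n(n-1),\,4n-2\}
\]
and has multiplicity at most $n-1$. In particular, for each $n$, the
polynomial $\Delta_C$ takes finitely many values. For every $n\ge3$, both
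$M=n(n-1)$ and $M=4n-2$ are realized by irreducible nondegenerate curves.
\end{theorem}

The maximal order is therefore $10$ for $n=3$, $14$ for $n=4$, and $n(n-1)$
for $n\ge5$.

To describe the large orders, denote by $\ell=\ell(M)$ the least odd prime not
dividing~$M$ and put
\[
\kappa(M)=\begin{cases}
4,&\text{if $M\equiv2\bmod4$},\\
\ell,&\text{if $M\equiv0\bmod4$},\\
\ell/2,&\text{if $M$ is odd}.
\end{cases}
\]
One has $\kappa(M)\le4$ unless $M$ is a multiple of~$12$ or an odd multiple
of~$105$; in general, $\kappa(M)=O(\log M)$.

\begin{theorem}\label{th.torus}
Let $n\ge4$ and $M\ge\max\{3,\kappa(M)\}\cdot n$. Then $\Phi_M$ divides the
Alexander polynomial of some irreducible nondegenerate $n$-gonal curve if and
only if
\[
M=pq,\qquad\gcd(p,q)=1,\qquad p\mid n,\qquad q<n.
\]
Each such curve is of torus type over~$K$: for some $p$, $q$ as above, one has
\begin{equation}\label{eq.torus}
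f=ag^p+bh^q,\qquad p\deg g=n,\qquad0<q\deg h<n,
\end{equation}
where $a,b\in K^*$ and $g,h\in K[y]$.
\end{theorem}

For $M\equiv2\bmod4$, the threshold $M\ge4n$ is the best possible for each
$n\ge4$: the order $4n-2$ does occur, and it is not of the form $pq$ as above.

\begin{addendum}\label{add.small}
Let $C$ be irreducible and nondegenerate. If $n=3$, then $\Delta_C$ divides
$\Phi_6^2\Phi_{10}^2$. If $n=4$, then
\[
\Delta_C=\Phi_6^a\,\Psi,\qquad0\le a\le3,\qquad
\Psi\in\{1,\Phi_{10},\Phi_{12},\Phi_{14}\},
\]
and each of the factors $\Phi_6$, $\Phi_{10}$, $\Phi_{12}$, $\Phi_{14}$ does
occur.
\end{addendum}

\begin{addendum}\label{add.degree}
Let $C$ be irreducible and nondegenerate. Then all roots of $\Delta_C$ of order
at least $4n$ are simple, and the degree of $\Delta_C$ is less than $66n^2$.
For each~$n$, there is such a curve with $\Delta_C$ of degree at least
$(n-1)(n-2)$.
\end{addendum}

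The four statements are proved in Subsections~\ref{proof.main}--\ref{proof.degree}.

\subsection{Ramifications and open questions}
As in~\cite{D1}, the upper bounds apply to plane curves. If a plane curve of
degree~$m$ has a point of multiplicity $m-n$ and contains no line through this
point, its proper transform in~$\Sigma_1$ is an $n$-gonal curve with the same
Alexander polynomial.

The proof of the bound on~$M$ does not use the rationality of the base. If $K$
is the function field of any complex curve and $f\in K[y]$ is square free and
nondegenerate, the same argument shows that a faithful character of~$\mu_M$
can appear in the first cohomology of a smooth projective model of the surface
$z^M=f$ only if $M\le\max\{n(n-1),4n-2\}$.

For $n=3$, Addendum~\ref{add.small} recovers, without a computer, the roots and
multiplicities found in~\cite{D1}. We do not reprove the fact, also
established there, that $\Phi_6$ and $\Phi_{10}$ cannot appear together.

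Several questions remain open. We do not determine which of the sixteen
polynomials allowed for $n=4$ are realized, nor the exact set of orders below
the threshold of Theorem~\ref{th.torus}. The constant~$66$ is not meant to be
optimal. Finally, the method is Hodge theoretic and says nothing about
Alexander polynomials over finite fields.

\subsection{Idea of the proof}
A factor $\Phi_M$ of $\Delta_C$ gives rise to holomorphic $1$-forms
$f^{-\alpha}(P\,dy+Q\,dx)$ on the cyclic covering $z^M=f$, at least one for each
pair $\{\alpha,1-\alpha\}$ of reduced fractions with denominator~$M$. In
Section~\ref{S.forms}, we bound the degrees of $P$ and~$Q$ and conclude that
two forms have zero wedge product whenever
$\lfloor n\alpha\rfloor+\lfloor n\alpha'\rfloor\le n$. If $M$ is large, there
are two fractions close enough to $1/2$, and the covering has an irrational
pencil. In Section~\ref{S.pencils}, we restrict this pencil to a generic fiber
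and analyze it by means of the Riemann--Hurwitz formula. The two extremal
series of curves are constructed in Section~\ref{S.examples}, and the proofs
are completed in Section~\ref{S.proofs}.

The use of the Castelnuovo--de Franchis theorem for cyclic coverings goes back
to de Franchis and Comessatti, see~\cite{CC}. Closest to our argument is the
work of Chen, Lu, and Zuo~\cite{CLZ} on Shimura curves in the superelliptic
locus. They produce a second fibration on a family of curves $z^M=f(y)$ from
the Galois action on the eigenspaces and the eigenforms with $\alpha$ next
to~$1/2$, and we use the same idea. The relation between pencils on cyclic
multiple planes and equations of torus type was studied by
Kulikov~\cite{Kulikov} and by Artal, Cogolludo, and Libgober~\cite{ACL}; the
latter paper also contains a curve, related to a Jacobian of genus two, whose
Alexander polynomial is not explained by a pencil. The curves $g^p+h^q=0$ of
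our first series are classical, see~\cite{Oka}.

\section{Holomorphic forms}\label{S.forms}

In this section, we express $\Delta_C$ in terms of holomorphic forms and
describe their shape. The curve $C$ is assumed non-isotrivial. The first two
subsections adapt standard facts, cf.~\cite{Libgober}, to our setting.

\subsection{The Alexander module}
Let $F\ne F_\infty$ be a nonsingular fiber and $F^\circ=F\cap U$. By the
Zariski--van Kampen theorem, the free group $\pi_1(F^\circ)$ of rank~$n$ maps
onto $\pi_1(U)$.

\begin{lemma}\label{lem.module}
The action of $t$ on $A_C$ has finite order, and
$\Delta_C=\prod_M\Phi_M^{\nu_M}$ with all $\nu_M\le n-1$. If $C$ is
irreducible, then $\nu_M=0$ whenever $M$ is $1$ or a prime power.
\end{lemma}

\begin{proof}
The Alexander module of $F^\circ$ is free of rank $n-1$; hence, $A_C$ is
generated by $n-1$ elements. Taking $F$ close to~$F_\infty$, one sees that a
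meridian of $F_\infty$ is central in $\pi_1(U)$. Its image in~$\Z$ is $-N$,
where $N=nd+C\cdot E$ is the order of the pole of~$f$ along~$F_\infty$. One has
$N>0$, as otherwise $f\in\C[y]$. Hence, $t^N=1$ on~$A_C$, and the first
statement follows. If $C$ is irreducible, then $H_1(U)=\Z$, and so $t-1$ is
surjective on the finitely generated abelian group~$A_C$. Therefore
$\Delta_C(1)=\pm1$, whereas $\Phi_1(1)=0$ and $\Phi_{p^k}(1)=p$.
\end{proof}

\subsection{Cyclic coverings}
Let $U_M\to U$ be the covering $z^M=f$, and let $X_M$ be a
$\mu_M$-equivariant smooth projective compactification of~$U_M$. For a reduced
fraction $\alpha=k/M\in(0,1)$, denote by $H_\alpha$ the space of holomorphic
$1$-forms on~$X_M$ that transform under $\mu_M$ in the same way as
$f^{-\alpha}:=z^{-k}$. We also regard them as forms on $X_{M'}$ for any
multiple $M'$ of~$M$.

\begin{lemma}\label{lem.Hodge}
If $M\nmid n$, then $\nu_M=\dim H_\alpha+\dim H_{1-\alpha}$ for each reduced
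fraction $\alpha\in(0,1)$ with denominator~$M$.
\end{lemma}

\begin{proof}
One has $H_1(U_M;\C)=\C\oplus(A_C\otimes\C)/(t^M-1)$. Since $t$ is semisimple,
each faithful character of $\mu_M$ has multiplicity $\nu_M$ in $H^1(U_M;\C)$.
Let $F_M^\circ\subset U_M$ be the preimage of~$F^\circ$. The restriction
$H^1(U_M)\to H^1(F_M^\circ)$ is an injective morphism of mixed Hodge
structures, see~\cite{Deligne}. The weight two quotient of $H^1(F_M^\circ)$
embeds into the permutation representation on the punctures of~$F_M^\circ$.
These are $n$ fixed points and one orbit of length $\gcd(M,n)<M$, so that no
faithful character appears in weight two. By strictness, the faithful
eigenspaces of $H^1(U_M;\C)$ lie in $W_1H^1(U_M;\C)=H^1(X_M;\C)$. The Hodge
decomposition of such an eigenspace is $H_\alpha\oplus\bar H_{1-\alpha}$.
\end{proof}

\subsection{The shape of a form}
Put $\delta(\alpha)=\lfloor n\alpha\rfloor$; note that $\delta(\alpha)<n$.

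\begin{lemma}\label{lem.shape}
Each $\omega\in H_\alpha$ has the form $f^{-\alpha}(P\,dy+Q\,dx)$, where
$P,Q\in K[y]$ and
\begin{equation}\label{eq.shape}
\deg P\le\delta(\alpha)-1,\qquad\deg Q\le\delta(\alpha),\qquad
Qf_y\equiv Pf_x\bmod f.
\end{equation}
For any pair $(P,Q)$ satisfying~\eqref{eq.shape}, $P=0$ implies $Q=0$.
\end{lemma}

\begin{proof}
Let $\alpha=k/M$. The form $z^k\omega$ is $\mu_M$-invariant; hence, it equals
$P\,dy+Q\,dx$ with $P,Q\in K(y)$. The form $\omega$ is regular at any smooth
point of any birational model of~$X_M$. In particular, $P$ and $Q$ are regular
on~$U$.

Over a generic point of a component of~$C$, one can take $(x,z)$ for local
coordinates, and
\[
\omega=\frac{MPz^{M-1-k}}{f_y}\,dz+\frac{Qf_y-Pf_x}{z^kf_y}\,dx.
\]
Here, $f_y$ is a unit, and the order in~$z$ of an element of $K(y)$ is
divisible by~$M$. Since $0<k<M$, it follows that $P$ is regular and
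$Qf_y-Pf_x$ vanishes along the component. Hence, $P,Q\in K[y]$ and the
congruence holds.

Over a generic point of~$E$, local coordinates are $(x,\sigma)$, where
$y=\sigma^{-j}$ and $j=M/\gcd(M,n)$. The coefficients of $d\sigma$ and $dx$
in~$\omega$ have orders $j(n\alpha-\deg P-1)-1$ and $j(n\alpha-\deg Q)$,
respectively. These orders are nonnegative, which gives the two inequalities.

Finally, if $P=0$, then $f\mid Q$, whereas $\deg Q<n$.
\end{proof}

\begin{corollary}\label{cor.forms}
Let $\omega\in H_\alpha$ and $\omega'\in H_{\alpha'}$ be nonzero forms.
\begin{enumerate}
\item\label{f.wedge}
One has $\omega\wedge\omega'=f^{1-\alpha-\alpha'}W\,dy\wedge dx$, where
$W\in K[y]$ and $\deg W<\delta(\alpha)+\delta(\alpha')-n$. In particular,
$\omega\wedge\omega'=0$ if $\delta(\alpha)+\delta(\alpha')\le n$.
\item\label{f.linear}
If $P$ is prime to~$f$, then $Q/P$ is not a polynomial of degree at most one.
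In particular, $\delta(\alpha)\ge2$.
\item\label{f.indep}
Forms in $H_\alpha$ that are linearly independent over~$\C$ are linearly
independent over~$K$.
\end{enumerate}
\end{corollary}

\begin{proof}
(\ref{f.wedge}) By~\eqref{eq.shape}, the polynomial $PQ'-QP'$ is divisible
by~$f$ and has degree less than $\delta(\alpha)+\delta(\alpha')$.

(\ref{f.linear}) Otherwise, all roots $y_i$ of $f$ would satisfy the same
linear equation $dy/dx=-f_x/f_y=-Q/P=ay+b$, with $a,b\in K$. Then all
differences $y_i-y_j$ would have the same logarithmic derivative~$a$, and $C$
would be isotrivial.

(\ref{f.indep}) Take a shortest relation $\sum c_i\omega_i=0$ with $c_i\in K$
and $c_1=1$. Holomorphic forms are closed; hence, the form
$\sum(dc_i/dx)\,\omega_i$ has no term with~$dy$. By the last statement of
Lemma~\ref{lem.shape}, this form vanishes. As this is a shorter relation, all
$c_i$ are constant, a contradiction.
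\end{proof}

\section{Pencils}\label{S.pencils}

In this section, we study the coverings $X_M$ that are fibered over a curve.
We still assume that $C$ is non-isotrivial.

\subsection{The Castelnuovo--de Franchis theorem}

\begin{definition}
An \emph{$M$-pencil} is a $\mu_M$-equivariant map from $X_M$ onto a smooth
projective curve~$D$ such that $\genus(D)\ge2$, the action of $\mu_M$ on~$D$ is
faithful, and the map is not constant on a general curve $x=\mathrm{const}$.
\end{definition}

\begin{lemma}\label{lem.CdF}
Consider two or more linearly independent forms $\omega_j\in H_{\alpha_j}$
whose pairwise wedge products vanish, and let $M$ be the least common
denominator of the~$\alpha_j$. Then there is an $M$-pencil $X_M\to D$ such that
all $\omega_j$ are pull-backs of holomorphic forms on~$D$.
\end{lemma}

\begin{proof}
By the Castelnuovo--de Franchis theorem \cite[IV.5]{BHPV}, the forms are
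pulled back under a map $X_M\to D$ with connected fibers, where
$\genus(D)\ge2$. Its general fibers are the leaves of the $\mu_M$-invariant
foliation $\omega_1=0$; hence, the action descends to~$D$. An element acting
trivially on~$D$ fixes all~$\omega_j$, and so it is trivial. The curves
$x=\mathrm{const}$ are not leaves, since $P\ne0$ in Lemma~\ref{lem.shape}.
\end{proof}

\subsection{Special fibers}\label{s.special}
Fix an $M$-pencil. The curve $D/\mu_M$ is dominated by a line
$x=\mathrm{const}$; hence, it is rational. Let $\tau$ be a coordinate on it.
The pencil induces a rational function $\tau=\varphi\in K(y)$ of some degree
$m\ge1$ in~$y$. Since the action is faithful, the field $\C(D)$ is generated
over $\C(\tau)$ by an element~$\zeta$ that transforms in the same way as~$z$.
Then $\zeta^M=R(\tau)\in\C(\tau)$ and $\zeta/z\in K(y)$, so that
$R(\varphi)/f$ is an $M$-th power in $K(y)$.

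Let $\tau_0,\dots,\tau_{s-1}\in\PP^1(\C)$ be the branch points of
$D\to\PP^1$, and let $a_i\in\Z/M$ be the order of $R$ at~$\tau_i$. Then
\begin{equation}\label{eq.sum}
s\ge3,\qquad a_i\ne0,\qquad\textstyle\sum_ia_i=0.
\end{equation}
Each eigenspace of $H^1(D;\C)$ has dimension at most $s-2$, the dimension of
the cohomology of a nontrivial rank one local system on a sphere with $s$
punctures.

The sets $\varphi^{-1}(\tau_i)\subset\PP^1(\bK)$ are called the \emph{special
fibers}. Compare the orders of $R(\varphi)$ and~$f$ at a point
$v\in\PP^1(\bK)$. It follows that each root of~$f$ lies in a special fiber, and
so does $\infty$ if $M\nmid n$. Furthermore, if $v\ne\infty$ is a point
over~$\tau_i$ with ramification index~$e_v$, then, in $\Z/M$,
\begin{equation}\label{eq.orders}
e_va_i=1\quad\text{if $f(v)=0$},\qquad e_va_i=0\quad\text{otherwise}.
\end{equation}
By the Riemann--Hurwitz formula,
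\begin{equation}\label{eq.RH}
\textstyle\sum_i\#\varphi^{-1}(\tau_i)\ge(s-2)m+2.
\end{equation}

\begin{lemma}\label{lem.s}
If $C$ is irreducible, then all roots of $f$ lie in the same special fiber and
$s\le4$.
\end{lemma}

\begin{proof}
The roots are conjugate over~$K$, and $\varphi$ and all $\tau_i$ are defined
over~$K$. This gives the first statement. By~\eqref{eq.orders}, all finite
points of the other $s-1$ special fibers are ramified. Hence, \eqref{eq.RH}
implies $m+\frac12(s-1)m+1\ge(s-2)m+2$, and $s<5$.
\end{proof}

\subsection{Pencils of large order}

\begin{proposition}\label{prop.pencil}
Assume that $C$ is nondegenerate, $n\ge4$, and there is an $M$-pencil with
$M\ge3n$. Then $M\le n(n-1)$. If, in addition, $C$ is irreducible, then $s=3$
and \eqref{eq.torus} holds for some coprime $p$, $q$ with $pq=M$.
\end{proposition}

\begin{proof}
\emph{Step 1: one has $m<M$.}
The curve $z^M=f$ over~$\bK$ maps to $D$ with degree~$m$, and its canonical
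class has degree $(n-1)M-n-\gcd(M,n)$. Hence,
\[
m\,(2\genus(D)-2)<(n-1)M.
\]
By Wiman's theorem (see~\cite{Harvey}), the order of an automorphism of a curve
of genus $\gamma\ge2$ is at most $4\gamma+2$. Therefore
$2\genus(D)-2\ge\frac12M-3\ge n-1$, and $m<M$.

\smallskip
\emph{Step 2: the structure of the special fibers.}
Number them so that $\varphi(\infty)=\tau_0$, and let $e\ge1$ be the
ramification index at~$\infty$. Let $I$ be the set of indices of the fibers
that contain a root of~$f$.

If $i\in I$, then $a_i$ is invertible. Since $e_v\le m<M$, it follows
from~\eqref{eq.orders} that all finite points of this fiber are roots of~$f$
and have the same ramification index; denote it by~$c_i$. If $i\notin I$, let
$c_i\ge2$ be the order of $a_i$ in $\Z/M$; it divides the ramification indices
of all finite points of the fiber. In both cases, the finite part of the fiber
is the divisor of zeros of $g_i^{c_i}$ for a monic polynomial $g_i\in K[y]$.
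With $n_i=\deg g_i$, we have
\[
c_in_i=m\quad(i\ne0),\qquad c_0n_0+e=m,\qquad
c_ia_i=\begin{cases}1,&i\in I,\\0,&i\notin I.\end{cases}
\]
The polynomial $f$ is proportional to $\prod_{i\in I}g_i$, so that
$n=\sum_{i\in I}n_i$. By~\eqref{eq.RH},
\begin{equation}\label{eq.count}
\textstyle\sum_in_i\ge(s-2)m+1.
\end{equation}
Put $\epsilon=1$ if $0\in I$ and $\epsilon=0$ otherwise. Multiplying the sum
in~\eqref{eq.sum} by $c_0m$, we obtain
\begin{equation}\label{eq.divides}
M\mid c_0n+\epsilon e.
\end{equation}

\emph{Step 3: one has $n_0\ge1$.}
Otherwise, choosing the coordinate so that $\tau_0=\infty$, we make $\varphi$ a
polynomial. Each fiber with $i\ne0$ and $c_i\ge2$ accounts for at least $m/2$
of the $m-1$ roots of its derivative. Hence, there is at most one such fiber,
and we can assume that $c_i=1$, and thus $i\in I$, for all $i\ge2$. Write
$\varphi-\tau_1=g^{c_1}$ with $g\in\bK[y]$. Then $f$ is proportional to $T(g)$,
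where
\[
T(u)=u^{j}\prod_{i\ge2}(u^{c_1}+\tau_1-\tau_i),
\]
with $j=1$ if $1\in I$ and $j=0$ otherwise. In the latter case $c_1\ge2$; thus,
$T$ always has degree at least two, and $C$ is degenerate.

\smallskip
\emph{Step 4: one has $c_i=1$ for some $i\ne0$.}
Assume the contrary, so that $n_i\le m/2$ for all $i\ne0$.

Let $c_0=1$, and hence $0\in I$. If $I=\{0\}$, then $ma_i=0$ for all $i\ne0$;
then also $ma_0=0$, which contradicts $m<M$. Thus, we can assume that $1\in I$.
By~\eqref{eq.count}, we have $n\ge n_0+n_1>\frac12(s-2)m\ge\frac12m$, and
\eqref{eq.divides} gives $M\le n+e\le n+m<3n$, a contradiction.

Let $c_0\ge2$. Then \eqref{eq.count} implies that $s=3$ and
\[
m\theta>1,\qquad\text{where}\quad
\theta:=\frac1{c_0}+\frac1{c_1}+\frac1{c_2}-1.
\]
Hence, up to order, $(c_0,c_1,c_2)$ is one of the triples $(2,2,c)$, $(2,3,3)$,
$(2,3,4)$, $(2,3,5)$. Let $L=\lcm(c_0,c_1,c_2)$. By inspection,
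\begin{equation}\label{eq.platonic}
L\theta=2\quad\text{for $(2,2,c)$ with $c$ odd},\qquad
L\theta=1\quad\text{otherwise}.
\end{equation}
Multiplying the sum in~\eqref{eq.sum} by~$L$, we see that $M$ divides
$\sum_{i\in I}L/c_i$, and so $M\le L+L\theta$. If $L\theta=1$, then $L<m$ and
$M\le m$, contrary to Step~1. There remains the triple $(2,2,c)$ with $c$ odd;
here, $M\le2c+2$ and $c<m$. The two indices with $c_i=2$ cannot both be
outside~$I$: the corresponding residues $a_i$ would be equal to $M/2$, and the
third one would vanish. Hence, one of them is in~$I$; then $M$ is odd, and so
the other one is in~$I$ too. If $c_0=c$, we obtain $n\ge m>c$. If $c_0=2$, then
$c$ is a proper divisor of~$m$ and $n\ge\frac12m+n_0>c$. In both cases
$M\le2n$, a contradiction.

\smallskip
\emph{Step 5: the bound.}
We can now assume that $c_1=1$. Then $1\in I$ and $m=n_1\le n-\epsilon n_0$. By
Step~3, we have $c_0+e\le m\le n-\epsilon$. If $\epsilon=0$, then $c_0\le n-1$,
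and \eqref{eq.divides} gives $M\le c_0n\le n(n-1)$. If $\epsilon=1$, it gives
$M\le c_0n+e\le(c_0+e)n\le n(n-1)$.

\smallskip
\emph{Step 6: irreducible curves.}
By Lemma~\ref{lem.s}, we have $I=\{1\}$, $m=n$, and $s\le4$. Since
$a_1=-\sum_{i\ne1}a_i$ is invertible, $M$ is the least common multiple of
the $c_i$, $i\ne1$. If $s=4$, then \eqref{eq.count} turns into
$n_0+n_2+n_3\ge m+1$. Hence, the inequality $m\theta>1$
and~\eqref{eq.platonic} hold for the triple $(c_0,c_2,c_3)$, and
$M=L\le2/\theta<2n$, a contradiction.

Thus, $s=3$. The polynomials $f$, $g_2^{c_2}$, $g_0^{c_0}$ define three
distinct fibers of~$\varphi$, so that $f=ag_2^{c_2}+bg_0^{c_0}$ with
$a,b\in K^*$. Choose coprime divisors $p\mid c_2$ and $q\mid c_0$ with
$pq=\lcm(c_0,c_2)=M$, and put $g=g_2^{c_2/p}$, $h=g_0^{c_0/q}$. Then
$p\deg g=n$ and $q\deg h=c_0n_0=n-e$, which proves~\eqref{eq.torus}.
\end{proof}

\section{Two series of curves}\label{S.examples}

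In this section, we construct the examples. They lie in
$\Sigma_0=\PP^1\times\PP^1$, with $E=\{y=\infty\}$, and their equations are
homogeneous in the coordinates $(x_0:x_1)$ of the base. Once a nonsingular
fiber $F_\infty$ is chosen, $x_0$ and $x_1$ become linear functions of~$x$.

\subsection{A criterion of nondegeneracy}

\begin{lemma}\label{lem.nondeg}
Let $C$ be irreducible.
\begin{enumerate}
\item\label{n.form}
The curve is degenerate if and only if $f=c\,(G^m-H)$ for a monic polynomial
$G\in K[y]$, some $c,H\in K$, and $m\ge2$.
\item\label{n.limit}
Assume that, for some $\lambda,\lambda'\in\bK^*$, the polynomial
$\lambda'f(x,\lambda y)$ is monic and tends to $y^n-y^{n-e}$ as $x$ tends to a
point of the base. If $0<e<n$ and $2e\ne n$, then $C$ is nondegenerate.
\end{enumerate}
\end{lemma}

\begin{proof}
(\ref{n.form}) For the `if' part, take $T=u^m-1$. Conversely, let $f$ be
proportional to $T(g)$, with $T$ of degree~$m$. An affine change of~$g$ over
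$\bK$ gives a monic polynomial $G$ with $f=c\,\tilde T(G)$, where
$\tilde T(u)=u^m+b_2u^{m-2}+\dots+b_m$. Then $G$ is the polynomial part of
$(f/c)^{1/m}$; hence, $G$ and $\tilde T$ are defined over~$K$, and $\tilde T$
is irreducible. The roots of $\tilde T$ sum up to zero and are an affine image
of those of~$T$, so that their ratios are constant. Hence, the Galois group
permutes them transitively by means of multiplication by constants, and
$\tilde T=u^m-H$.

(\ref{n.limit}) The coefficients of $G$ and the element $H$ are polynomials in
the coefficients of $f/c$. Hence, if $C$ is degenerate, in the limit we obtain
$y^n-y^{n-e}+H=G^m$ over~$\C$. Here $H\ne0$, since $y^n-y^{n-e}$ has simple
roots. Thus, the roots of $G$ are nonzero critical points of $y^n-y^{n-e}$.
Such points are simple and satisfy $y^e=(n-e)/n$. It follows that $m=2$ and $G$
has $n/2$ distinct roots, at all of which both $y^e$ and $y^{n-e}$ take the
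same values. Then $n/2\le\gcd(n,e)$, i.e., $2e=n$.
\end{proof}

\subsection{Curves of torus type}

\begin{lemma}\label{lem.torus}
Assume that $f=g^p+h^q$, where $p,q\ge2$ are coprime, $g,h\in\C[x,y]$, and
$g^p/h^q$ is not constant. Then $\Phi_{pq}\mid\Delta_C$, and the degree of
$\Delta_C$ is at least $(p-1)(q-1)$.
\end{lemma}

\begin{proof}
The functions $u=g/z^q$ and $v=h/z^p$ map $X_{pq}$ dominantly to the curve
$u^p+v^q=1$ of genus $\frac12(p-1)(q-1)$. The first cohomology of the smooth
model of this curve embeds into $H^1(X_{pq})$, and the latter embeds into the
sum of the nontrivial eigenspaces of $H^1(U_{pq})$. This gives the bound on the
degree. The holomorphic form $du/v^{q-1}$ transforms in the same way as
$z^{-p-q}$, and $p+q$ is prime to~$pq$.
\end{proof}

\begin{proposition}\label{prop.first}
Let $p,q\ge2$ be coprime, $p\mid n$, $q<n$, and $2q\ne n$. Then the curve
\[
f=\bigl(x_0^q(y^{n/p}+1)\bigr)^p+(x_1^py)^q=0
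\]
is an irreducible nondegenerate $n$-gonal curve, and $\Phi_{pq}\mid\Delta_C$.
\end{proposition}

\begin{proof}
The equation reads $(x_0/x_1)^{pq}=-y^q/(y^{n/p}+1)^p$. The right hand side is
not a proper power in $\C(y)$, so that the curve is irreducible. As $x_0\to0$,
Lemma~\ref{lem.nondeg}(\ref{n.limit}) applies with $e=n-q$ and
$\lambda^e=-(x_1/x_0)^{pq}$. It remains to use Lemma~\ref{lem.torus}.
\end{proof}

\subsection{The second series}
Here, the covering is mapped to the symmetric square of the hyperelliptic curve
$w^2=u^q+1$ rather than to the curve itself.

\begin{proposition}\label{prop.second}
Let $q$ be odd, $n<q<2n$, and $2q\ne3n$. Then there is an irreducible
nondegenerate $n$-gonal curve with $\Phi_{2q}\mid\Delta_C$.
\end{proposition}

\begin{proof}
Put $e=2n-q$; then $0<e<n$ and $2e\ne n$. Choose a set $Z\subset\mu_q$ of $q-n$
elements that is invariant under inversion, and consider the polynomials
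\[
a(r)=(r+1)^e\prod_{\xi\in Z}(r-\xi),\qquad
b(r)=\prod_{\xi\in\mu_q\smallsetminus Z}(r-\xi).
\]
Both have degree~$n$, and $ab=(r+1)^e(r^q-1)$. The functions
\[
f_0=\frac{a^2}{(r+1)^{2n}},\qquad f_1=\frac{r^q+1}{(r+1)^q},\qquad
f_2=\frac{b^2}{(r+1)^{2n}}
\]
are invariant under the involution $\iota\colon r\mapsto1/r$ and have no poles
other than $r=-1$. Hence, they are polynomials in $y:=r/(r+1)^2$, of degrees
$n-e$, $n-\frac12(e+1)$, and~$n$, respectively. All three equal~$1$ at $y=0$,
the polynomials $f_0$ and $f_2$ are coprime, and $f_1^2-f_0f_2=4y^q$.
Define~$C$ by
\[
f=A^2f_0-2ABf_1+B^2f_2,\qquad\text{where}\quad A=x_0^q,\quad B=x_1^q.
\]

\emph{The curve is irreducible.}
The quadratic equation $f_0X^2-2f_1X+f_2=0$ is irreducible over $\C(y)$, since
its discriminant is $16y^q$. The norm $f_2/f_0$ of its root~$X$ has a zero of
order one or two. Hence, for no prime $l\mid q$ is $X$ an $l$-th power in
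$\C(y,X)$, and the substitution $X=(x_0/x_1)^q$ preserves irreducibility.
Finally, $f$ has no factor depending on $y$ only, as $f_0$ and $f_2$ are
coprime.

\emph{The curve is nondegenerate.}
Let $X=A/B\to\infty$ and replace $y$ with $\lambda y$, where $\lambda^e$ is a
suitable constant multiple of~$X^2$. The three terms $X^2f_0$, $Xf_1$, $f_2$
grow as $\lambda^n$, $\lambda^{n-1/2}$, $\lambda^n$, respectively. Hence, the
normalized limit is $y^n-y^{n-e}$, and Lemma~\ref{lem.nondeg}(\ref{n.limit})
applies.

\emph{The Alexander polynomial.}
Let $z^{2q}=f$. The field $\C(x,r,z)$ is a quadratic extension of
$\C(X_{2q})=\C(x,y,z)$, with the involution~$\iota$. In this field, put
\[
u=\frac{4^{1/q}x_0x_1}{(r+1)z^2},\qquad w=\frac{Aa-Bb}{(r+1)^nz^q}.
\]
The identity
\[
\frac{(Aa-Bb)^2}{(r+1)^{2n}}=A^2f_0+B^2f_2-2AB\,\frac{r^q-1}{(r+1)^q}
=f+\frac{4AB}{(r+1)^q}
\]
shows that $w^2=u^q+1$. The form $du/w$ is holomorphic on the smooth model of
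this hyperelliptic curve. Hence, the trace
\[
\omega=\frac{du}w+\iota^*\frac{du}w
\]
of its pull-back is a holomorphic form on~$X_{2q}$. It transforms in the same
way as $z^{q-2}$, and $q-2$ is prime to~$2q$. In view of
Lemma~\ref{lem.Hodge}, it remains to check that $\omega\ne0$. Restrict $\omega$
to a component of the curve $r=0$, where $f=(A-B)^2$. We have $\iota^*u=ru$ and
$(\iota^*w)^2=r^qu^q+1$; hence, the second summand restricts to zero. The first
one does not, since $u^q=4AB/(A-B)^2$ is not constant.
\end{proof}

\section{Proofs of the principal results}\label{S.proofs}

Throughout this section, $C$ is a nondegenerate $n$-gonal curve.

\subsection{Fractions close to one half}\label{s.fractions}
Given $M$, define $k_1<k_2$ by
\[
(k_1,k_2)=\begin{cases}
(\frac12M+2,\ \frac12M+4),&\text{if $M\equiv2\bmod4$},\\
(\frac12M+1,\ \frac12M+\ell),&\text{if $M\equiv0\bmod4$},\\
(\frac12(M+1),\ \frac12(M+\ell)),&\text{if $M$ is odd}.
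\end{cases}
\]
Both numbers are prime to~$M$, and one has $k_2=\frac12M+\kappa(M)$ and
$k_1\le\frac12M+\min\{2,\frac12\kappa(M)\}$.

\begin{lemma}\label{lem.exists}
Assume that $\nu_M>0$ and that either $M\ge\kappa(M)n$ or $(n,M)=(5,24)$. Then
there is an $M$-pencil.
\end{lemma}

\begin{proof}
In both cases $M>n$ and $\frac12M<k_1<k_2<M$. We claim that
\begin{equation}\label{eq.delta}
\delta(k_1/M)+\delta(k_2/M)\le n.
\end{equation}
If $M\ge\kappa(M)n$, then $nk_1/M\le\frac12(n+1)$ and $nk_2/M\le\frac12n+1$,
and neither of the numbers $nk_j/M$ is an integer. Hence, the two summands are
at most $\frac12n$ each if $n$ is even, and at most $\frac12(n-1)$ and
$\frac12(n+1)$ if $n$ is odd. If $(n,M)=(5,24)$, then $(k_1,k_2)=(13,17)$ and
the summands are $2$ and~$3$.

By Lemma~\ref{lem.Hodge}, for $j=1,2$ there is a nonzero form
$\omega_j\in H_{\alpha_j}$, where $\alpha_j$ is either $k_j/M$ or $1-k_j/M$.
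The two forms are linearly independent, as $\alpha_1\ne\alpha_2$. Since
$\alpha_j\le k_j/M$, inequality~\eqref{eq.delta} and
Corollary~\ref{cor.forms}(\ref{f.wedge}) give $\omega_1\wedge\omega_2=0$, and
Lemma~\ref{lem.CdF} applies.
\end{proof}

\subsection{Proof of Theorem~\ref{th.main}}\label{proof.main}
The two orders are realized by Proposition~\ref{prop.first} with
$(p,q)=(n,n-1)$ and Proposition~\ref{prop.second} with $q=2n-1$. In view of
Lemma~\ref{lem.module}, it remains to exclude the possibility that $\nu_M>0$
for some $M>\max\{n(n-1),4n-2\}$.

Let $n=3$, so that $M\ge11$. Then $\frac12M<k_1<\frac23M$: this is immediate
for $M=11$ and~$12$, and for $M>12$ it follows from $k_1\le\frac12M+2$. Thus,
$\delta(k_1/M)=\delta(1-k_1/M)=1$, and $\nu_M=0$ by Lemma~\ref{lem.Hodge} and
Corollary~\ref{cor.forms}(\ref{f.linear}).

Let $n\ge4$, so that $M\ge4n-1>3n$. By Proposition~\ref{prop.pencil}, there is
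no $M$-pencil. Hence, by Lemma~\ref{lem.exists}, it suffices to show that the
inequality $M<\kappa(M)n$ implies $(n,M)=(5,24)$. This inequality is impossible
for $M\equiv2\bmod4$. Together with $M>n(n-1)$, it gives $\kappa(M)>n-1$, and
we are left with the following two cases:
\begin{itemize}
\item $4\mid M$ and $\ell\ge n$; then $\ell\ge5$ and $M<\ell^2$;
\item $M$ is odd and $\ell\ge2n-1$; then $\ell\ge7$ and
$M<\frac14\ell(\ell+1)$.
\end{itemize}
The product $\Pi$ of the odd primes less than~$\ell$ divides~$M$. For
$\ell\ge7$ one has $4\Pi>\ell(\ell+1)$: this reads $60>56$ for $\ell=7$, and
the general case follows by induction from Bertrand's postulate. Hence, only
the first case with $\ell=5$ survives. Then $12\mid M$ and $15\le M<25$, so
that $M=24$, and the inequalities $n(n-1)<24<5n$ give $n=5$.
\qed

\subsection{Proof of Theorem~\ref{th.torus}}
If $C$ is irreducible and $\nu_M>0$, Lemma~\ref{lem.exists} and
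Proposition~\ref{prop.pencil} give~\eqref{eq.torus} with $p$, $q$ coprime and
$pq=M$; in particular, $p\mid n$ and $q<n$. Conversely, let $M=pq$ be as in the
statement. Since $M>n$, we have $p,q\ge2$. Also $2q\ne n$, as otherwise $p=2$
and $M=n$. Hence, Proposition~\ref{prop.first} applies.
\qed

\subsection{Proof of Addendum~\ref{add.small}}
By Theorem~\ref{th.main} and Lemma~\ref{lem.module}, the possible orders are
$6$, $10$ for $n=3$ and $6$, $10$, $12$, $14$ for $n=4$, with multiplicities at
most $n-1$. For $n=4$, these orders are realized by
Proposition~\ref{prop.first} with $(p,q)=(2,3)$, $(4,3)$ and
Proposition~\ref{prop.second} with $q=5$, $7$.

It remains to show that $\nu_{10}+\nu_{12}+\nu_{14}\le1$ for $n=4$. By
Lemma~\ref{lem.Hodge} and Corollary~\ref{cor.forms}(\ref{f.linear}), this sum is
the total dimension of the spaces $H_\alpha$ with $\alpha=7/10$, $7/12$, and
$9/14$. Assume that there are two linearly independent forms, each lying in one
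of these spaces. Since $\delta(\alpha)=2$ in all three cases, their wedge
product vanishes. If the two values of $\alpha$ differ, Lemma~\ref{lem.CdF}
gives an $M$-pencil with $M\ge60$, contrary to Proposition~\ref{prop.pencil}.
Suppose that they coincide. For each of the two forms, $P$ and $Q$ are coprime:
otherwise $Q/P$ would be a polynomial of degree at most one, which is excluded
by Corollary~\ref{cor.forms}(\ref{f.linear}), as $f$ is irreducible. Two
proportional coprime pairs differ by a factor in~$K$, and this contradicts
Corollary~\ref{cor.forms}(\ref{f.indep}).
\qed

\subsection{Proof of Addendum~\ref{add.degree}}\label{proof.degree}
The last statement follows from Lemma~\ref{lem.torus} and
Proposition~\ref{prop.first} with $(p,q)=(n,n-1)$. The degree of $\Delta_C$ is
$\sum_M\nu_M\phi(M)$, where $\phi$ is Euler's function. The divisors $M$ of~$n$
contribute at most $n(n-1)$. For any other $M$ with $\nu_M>0$, we have $M\ge6$;
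put $\alpha=k_1/M\le\frac12+2/M$ and choose bases in $H_\alpha$ and
$H_{1-\alpha}$. This gives us $\nu_M$ \emph{basic forms}.

Let $M<4n$. If all wedge products of the basic forms vanish, then $\nu_M\le2$:
indeed, if $\nu_M\ge2$, the forms come from a pencil, and $\nu_M\le s-2\le2$ by
Subsection~\ref{s.special} and Lemma~\ref{lem.s}. Otherwise, take two basic
forms with $\omega_1\wedge\omega_2\ne0$. The $K$-linear map
$\omega\mapsto(\omega\wedge\omega_1,\omega\wedge\omega_2)$ is injective. By
Corollary~\ref{cor.forms}(\ref{f.wedge}), it embeds the $K$-span of either of
$H_\alpha$, $H_{1-\alpha}$ into the space of pairs of polynomials of degree
less than $2\delta(\alpha)-n\le4n/M$. By
Corollary~\ref{cor.forms}(\ref{f.indep}), each of the two spaces has dimension
at most $8n/M$. In both cases $\nu_M\le16n/M$, so that these orders contribute
less than $16n\cdot4n=64n^2$.

Now, consider all orders $M\ge4n$ together, and let $N$ be their least common
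multiple. Since $n\alpha\le\frac12(n+1)$ is not an integer, all their basic
forms have $\delta\le\frac12n$, and all wedge products vanish. If there is only
one such form, then $\nu_N=1$, and $N\le n(n-1)$ by Theorem~\ref{th.main}. If
there are at least two, then $n\ge5$ by the same theorem, and the forms come
from an $N$-pencil. Proposition~\ref{prop.pencil} gives $N\le n(n-1)$ and
$s=3$, and hence $\nu_M\le s-2=1$. Thus, these roots are simple and contribute
at most $\sum_{M\mid N}\phi(M)=N\le n(n-1)$. The total is less than $66n^2$.
\qed

\end{document}
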